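\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\free}{\widehat{\mathbb L}}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}
\newcommand{\ttimes}{\mathbin{\widetilde\times}}
\newcommand{\real}[1]{\langle #1\rangle}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

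\title{Lie models of classifying fibrations through their principal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a finite nilpotent complex with minimal Lie model $L$. F\'elix, Fuentes and Murillo proved that the free and pointed classifying fibrations attached to nilpotently acting groups of self equivalences of $X$ are modeled by complete Lie algebras of derivations of $L$. We give a short proof. We realize the proposed model and check directly that it is universal: the homotopy groups of its associated principal fibration are computed by one complex, and the bracket length filtration shows that this complex is acyclic. The free and pointed cases are treated together, and the latter needs no invariance under the fundamental group.
\end{abstract}

\section*{Introduction}

Fibrations with fiber a connected complex $X$ are classified by $B\aut(X)$, and those equipped with a section by $B\aut^*(X)$ \cite{sta,may}. Here $\aut(X)$ and $\aut^*(X)$ are the monoids of free and pointed self homotopy equivalences, and we write $\cE(X)$ and $\cE^*(X)$ for their groups of components. Subgroups $G\subset\cE(X)$ and $\pi\subset\cE^*(X)$ determine coverings of the two classifying spaces, over which the universal fibrations become
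\begin{equation}\label{univ}
X\to B\aut_G^*(X)\to B\aut_G(X)\qquad\text{and}\qquad X\to Z\to B\aut^*_\pi(X).
\end{equation}
For $X$ simply connected and $G$ trivial, Schlessinger and Stasheff \cite{ss} and Tanr\'e \cite{tan} described the first of these rationally by derivations of a Lie model. F\'elix, Fuentes and Murillo \cite{ffm} extended this to nilpotent spaces and nilpotently acting groups, using complete differential graded Lie algebras (cdgl's). The purpose of this paper is to give a short proof of their two main theorems.

Let $X$ be a finite nilpotent complex and $L$ its minimal cdgl model, whose realization $\real L$ we take as the rationalization $X_\Q$. Assume that $G$ acts nilpotently on $H_*(X)$ and that $\pi$ acts nilpotently on $\pi_*(X)$, and let $\Gamma$ stand for either group. Denote by $\Gamma_\Q$ the set of classes in $\cE(X_\Q)$, respectively $\cE^*(X_\Q)$, which act unipotently on homology and have a positive power of the form $[f_\Q]$ with $[f]\in\Gamma$. It will turn out to be the rationalization of $\Gamma$.

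Let $\Der^\Gamma L$ consist of all derivations of $L$ of positive degree, together with the cycles $\theta$ of degree $0$ whose linear part is nilpotent, so that $e^\theta$ is defined, and for which the class of $\real{e^\theta}$ lies in $\Gamma_\Q$. These are the objects called $\Der^{\mathcal G}L$ and $\Der^\Pi L$ in \cite{ffm}. The twisted products $\ttimes$ are recalled in \S\ref{triang}.

\begin{theorem}\label{main1}
The maps
$$
L\stackrel{\ad}{\longrightarrow}\Der^GL\longrightarrow\Der^GL\ttimes sL
$$
form a fibration sequence of cdgl's. Its realization is equivalent to
$$
X_\Q\longrightarrow B\aut^*_{G_\Q}(X_\Q)\longrightarrow B\aut_{G_\Q}(X_\Q),
$$
and this is the rationalization of the first fibration in \eqref{univ}.
\end{theorem}

\begin{theorem}\label{main2}
The maps
$$
L\longrightarrow L\ttimes\Der^\pi L\longrightarrow\Der^\pi L
$$
form a fibration sequence of cdgl's. Its realization is equivalent to the universal pointed fibration over $B\aut^*_{\pi_\Q}(X_\Q)$, and this is the rationalization of the second fibration in \eqref{univ}.
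\end{theorem}

In \cite[\S7]{ffm} the second theorem carries the further hypothesis that $\pi_\Q$ be invariant under the action of $\pi_1(X_\Q)$. We do not need it. The proof also gives:

\begin{corollary}\label{coro}
The assignment $\theta\mapsto\real{e^\theta}$ induces isomorphisms $H_0(\Der^\pi L)\cong\pi_\Q$ and $H_0(\Der^GL)/\operatorname{Im}H_0(\ad)\cong G_\Q$, for the Baker--Campbell--Hausdorff (BCH) product.
\end{corollary}

The idea is the following. A fibration with fiber $X_\Q$ is universal, for its own holonomy group, as soon as the space of equivalences from $X_\Q$ to its fibers has contractible components. For the realization of $L\ttimes\fg\to\fg$, where $\fg$ is a cdgl of derivations, the pointed version of this space is modeled by $(A\cotimes L)\ttimes\fg$, with $A$ the reduced polynomial forms on $X$. Up to longer brackets, this complex is the cone of a map $\fg\to A\cotimes L$. That map is the restriction of a quasi-isomorphism defined on all of $\Der L$, because the generators of $L$ are dual to the cohomology of $A$.

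The proof in \cite{ffm} goes through an algebraic description of the action of $\pi_1$ on pointed homotopy classes, a characterization of Malcev complete groups, and models of evaluation fibrations built from Quillen's functors and then converted into derivations. It compares two long fibration sequences, and obtains the pointed case from the free one by a homotopy pullback. None of these steps is used here. Berglund and Zeman \cite{bz} later recovered the model of $B\aut_G(X)$ for simply connected $X$, within a theory based on algebraic groups. We use neither algebraic groups nor the classical simply connected theorem. What we quote are the basic properties of realizations and minimal models, the classification of fibrations, and classical facts on nilpotent groups and spaces.

The ingredients have precedents. The universality criterion is classical, see \cite{may,bhmp}. The Maurer--Cartan element of \S\ref{deriv} is a formal connection in the sense of Chen \cite{chen}, and Proposition \ref{endo} is proved by his method of successive approximation. Simplicial sets of such connections are studied in \cite{mat}. The relation between derivations and mapping space models is known from \cite{bfm}. Closest to our argument are \cite{ber20} and \cite[\S\S8--9]{ffm}, which use twisted products of a mapping space model with derivations. In \cite[\S9]{ffm} the components of some of them are shown to be contractible, as a complement to the main theorems. Our contribution is to identify such a product, by naturality alone, with the associated principal fibration, so that its acyclicity proves the theorems.

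In \S\ref{prelim} we collect the facts on realization and the universality criterion. Section \ref{deriv} contains the two computations with the minimal model. In \S\ref{triang} a choice of weights makes the relevant Lie algebras complete. We prove universality in \S\ref{model}, and deduce the results above in \S\ref{final}.

\section{Realization of complete Lie algebras and universal fibrations}\label{prelim}

Spaces are simplicial sets, vector spaces are rational, and differentials have degree $-1$. A \emph{cdgl} is a differential graded Lie algebra $M$ with a filtration $M=F^1\supset F^2\supset\cdots$ by subcomplexes such that $[F^m,F^n]\subset F^{m+n}$ and $M=\varprojlim M/F^n$. It is \emph{connected} if $M_{<0}=0$. The set $\MC(M)$ consists of the $\tau\in M_{-1}$ with $d\tau+\frac12[\tau,\tau]=0$. Each of them gives a differential $d_\tau=d+\ad_\tau$. The BCH group $M_0$ acts on $\MC(M)$ by the gauge action
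$$
x\cdot\tau=e^{\ad_x}(\tau)-\frac{e^{\ad_x}-1}{\ad_x}(dx).
$$

Let $\Omega(K)$ be the algebra of polynomial forms on $K$, with $k$-forms in degree $-k$, and put $\Omega(K)\cotimes M=\varprojlim\Omega(K)\otimes M/F^n$. The \emph{realization} of $M$ is
$$
\real M=\MC\bigl(\Omega(\Delta^\bullet)\cotimes M\bigr).
$$
It is naturally homotopy equivalent to the realization used in \cite{ffm}, see \cite[Theorem 11.13]{bfmt}. It depends on the filtration only through the topology this defines in each degree, and it has a single vertex if $M$ is connected. We use three standard facts.

\begin{itemize}
\item[(R1)] $\real M$ is a Kan complex whose components are the gauge classes. A morphism which is onto on each stage of the filtration realizes to a Kan fibration \cite[\S5]{ber23}.

\item[(R2)] There are natural isomorphisms $H_n(M,d_\tau)\cong\pi_{n+1}(\real M,\tau)$ for $n\ge0$. For $n=0$ the product is BCH, a cycle $x$ corresponds to the loop $\tau-dt\otimes x$, and this loop acts on the higher groups by $e^{\ad_x}$ \cite[\S6]{ber23}.

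\item[(R3)] For $K$ finite, maps $K\to\real M$ are the elements of $\MC(\Omega(K)\cotimes M)$, and the products $\Omega(\Delta^n)\otimes\Omega(K)\to\Omega(\Delta^n\times K)$ induce a natural weak equivalence
$$
\real{\Omega(K)\cotimes M}\stackrel{\simeq}{\longrightarrow}\map(K,\real M),
$$
see \cite[Theorem 6.6]{ber15} or \cite[Theorem 12.18]{bfmt}. Taking fibers of the evaluation at a vertex, the same holds for forms vanishing at that vertex and pointed maps.
\end{itemize}

Now let $p\colon T\to B$ be a Kan fibration over a connected Kan complex, with connected fiber $Y$. For a space $K$, consider the space of maps from $K$ to the fibers of $p$,
$$
P_K=\map(K,T)\times_{\map(K,B)}B,
$$
where $B\to\map(K,B)$ is the inclusion of the constant maps. It is fibered over $B$ with fiber $\map(K,Y)$. Lifting loops of $B$ to paths in $P_Y$ which start at $\id_Y$ defines the \emph{holonomy} $\pi_1(B)\to\cE(Y)$.

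If $p$ is \emph{pointed}, that is, equipped with a section, and $K$ has a base point, let $P_K^*\subset P_K$ consist of the maps sending it to the section. The fiber is then $\map^*(K,Y)$, and the holonomy takes values in $\cE^*(Y)$.

\begin{lemma}\label{criterion}
Suppose that the component of $\id_Y$ in $P_Y$ is contractible. Then the holonomy is injective and, if $H$ is its image, $p$ is equivalent to the universal fibration over $B\aut_H(Y)$. The same holds for pointed fibrations, with $P_Y^*$ and $B\aut^*_H(Y)$.
\end{lemma}

\begin{proof}
By the classification theorem \cite[\S9]{may}, $p$ is induced by a map $c\colon B\to B\aut(Y)$ from the universal fibration, whose total space is the bar construction $B(*,\aut(Y),Y)$. The components of $P_Y$ made of equivalences form the principal fibration associated to $p$. This construction commutes with pullbacks, and for the universal fibration it gives $B(*,\aut(Y),\aut(Y))\simeq *$. Hence those components form the homotopy fiber of $c$, and the holonomy is $\pi_1(c)$. By hypothesis, $c$ is then injective on $\pi_1$ and bijective on $\pi_{\ge2}$. So it lifts to an equivalence with the covering $B\aut_H(Y)$. In the pointed case replace $\aut$ by $\aut^*$.
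\end{proof}

\section{Derivations and endomorphisms of the minimal model}\label{deriv}

From now on $X$ is finite and nilpotent. Collapsing a maximal tree, we assume that it has a single vertex $a$. Let $A\subset\Omega(X)$ be the ideal of forms vanishing at $a$, so that $H(A)=\widetilde H^*(X;\Q)$.

We recall the construction of the minimal model from \cite{bfmt}. The left adjoint of the realization functor used there sends $X$ to a cdgl $\mathfrak L_X$. The quotient $\mathfrak L_X/(a)$ is the complete free Lie algebra on the desuspension of the reduced normalized chains $\widetilde N_*(X)$, and the linear part of its differential is the simplicial boundary \cite[Proposition 7.8]{bfmt}. The minimal model $L=(\free(V),d)$ is obtained by splitting off a contractible free factor \cite[Proposition 3.18 and \S8.4]{bfmt}. Thus there is a morphism $r\colon\mathfrak L_X/(a)\to L$ whose linear part $\widetilde N_*(X)\to sV$ is a quasi-isomorphism. The space $V$ is finite dimensional and non-negatively graded, and $dV\subset L^2$, where $L^n$ denotes the series of brackets of length at least $n$. Finally,
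$$
Y=\real L
$$
has the homotopy type of the rationalization of $X$ \cite[Theorem 11.14]{bfmt}.

Fix a homogeneous basis $v_1,\dots,v_q$ of $V$. The \emph{linear part} of an endomorphism or a derivation of $L$ is the map it induces on $V=L/L^2$.

\begin{lemma}\label{omega}
There is a pointed rationalization $\omega\colon X\to Y$ which, as an element of $\MC(A\cotimes L)$, satisfies
\begin{equation}\label{linear}
\omega\equiv\sum_i a_i\otimes v_i\pmod{A\cotimes L^2},\quad\text{where $[a_1],\dots,[a_q]$ is a basis of $H(A)$.}
\end{equation}
Moreover, there is an isomorphism $\widetilde H_*(Y;\Q)\cong sV$ under which $\real\varphi$ acts as the linear part of $\varphi$, for every endomorphism $\varphi$ of $L$.
\end{lemma}

\begin{proof}
Regard $V$ as an abelian cdgl with zero differential. For either realization functor, $\real V$ is the product of the Eilenberg--Mac Lane spaces $\real{V_k}=K(V_k,k+1)$. Pulling their fundamental classes back to $Y$ gives a map $h\colon\widetilde H_*(Y;\Q)\to sV$, natural for endomorphisms of $L$.

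Let $\omega$ be the map adjoint to $r$. The composite $X\to Y\to\real V$ classifies the linear part of $r$, so $h\omega_*$ is an isomorphism. In terms of forms this composite is the cocycle $\sum a_i\otimes v_i$, which proves \eqref{linear}. As $X$ and $Y$ have the same finite Betti numbers, both $h$ and $\omega_*$ are isomorphisms. Since $Y$ is nilpotent and rational, $\omega$ is a rationalization.
\end{proof}

In particular, restriction along $\omega$ gives weak equivalences
\begin{equation}\label{restrict}
\map(Y,Y)\stackrel{\simeq}{\longrightarrow}\map(X,Y)\qquad\text{and}\qquad\map^*(Y,Y)\stackrel{\simeq}{\longrightarrow}\map^*(X,Y).
\end{equation}

Let $\Der L\cong\Hom(V,L)$ be the Lie algebra of continuous derivations, with differential $D=[d,-]$. A continuous linear map of $L$ acts on $A\cotimes L$ through the second factor, with the Koszul sign. For an endomorphism $\varphi$ of the cdgl $L$, the element $\varphi(\omega)$ is the map $\real\varphi\circ\omega$. The semidirect product of $A\cotimes L$ and $\Der L$ has $\omega$ as a Maurer--Cartan element, so we obtain a complex
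$$
C=\bigl((A\cotimes L)\oplus\Der L,\ d_\omega\bigr),\qquad d_\omega z=dz+[\omega,z],\qquad d_\omega\theta=D\theta-(-1)^{|\theta|}\theta(\omega).
$$

\begin{proposition}\label{acyclic}
The complex $C$ is acyclic.
\end{proposition}

\begin{proof}
The subcomplexes $C^n=(A\cotimes L^n)\oplus\Hom(V,L^n)$ form a complete filtration, so it is enough that each $C^n/C^{n+1}$ be acyclic. The differential of $L$, the differential $D$ and the operator $z\mapsto[\omega,z]$ all raise bracket length. Hence, with $Q=L^n/L^{n+1}$, the complex $C^n/C^{n+1}$ is the cone of the degree $-1$ map
$$
(\Hom(V,Q),0)\longrightarrow(A\otimes Q,d_A),\qquad\theta\longmapsto\sum_i\pm\,a_i\otimes\theta(v_i).
$$
This is a quasi-isomorphism by \eqref{linear}.
\end{proof}

\begin{proposition}\label{endo}
Every pointed self map of $Y$ is pointed homotopic to $\real\varphi$ for some endomorphism $\varphi$ of the cdgl $L$.
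\end{proposition}

\begin{proof}
By \eqref{restrict}, (R1) and (R3), it suffices to show that each $\alpha\in\MC(A\cotimes L)$ is gauge equivalent to some $\varphi(\omega)$. Suppose that $\varphi$ is an endomorphism of the complete graded Lie algebra $\free(V)$ such that, with $\delta=d\varphi-\varphi d$ and $\epsilon=\alpha-\varphi(\omega)$,
\begin{equation}\label{step}
\delta(V)\subset L^n\qquad\text{and}\qquad\epsilon\in A\cotimes L^n.
\end{equation}
For $n=1$ we may take $\varphi=0$. The Maurer--Cartan equation for $\omega$ gives $d\varphi(\omega)+\frac12[\varphi(\omega),\varphi(\omega)]=\delta(\omega)$. Thus the equation for $\alpha$ reduces to
$$
\sum_i\pm\,a_i\otimes\delta(v_i)+d_A\epsilon\equiv0\pmod{A\cotimes L^{n+1}}.
$$
Since the $[a_i]$ are independent, $\delta(V)\subset L^{n+1}$ and $d_A\epsilon\equiv0$. Since they span, $\epsilon\equiv\sum a_i\otimes y_i+d_Ax$ for some $y_i\in L^n$ of degree $|v_i|$ and some $x\in A\otimes L^n$ of degree $0$.

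Replace $\varphi(v_i)$ by $\varphi(v_i)+y_i$, and $\alpha$ by $x\cdot\alpha\equiv\alpha-d_Ax$. As $d$ is decomposable, $\delta(v_i)$ does not change modulo $L^{n+1}$. So \eqref{step} now holds for $n+1$. The corrections made at step $n$ have bracket length at least $n$, hence the endomorphisms and the products of gauge transformations converge. In the limit $\delta=0$ and $\epsilon=0$.
\end{proof}

\section{Triangular derivations and their twisted products}\label{triang}

Assume the basis ordered so that $|v_1|\le\dots\le|v_q|$. Call a linear map $f$ of $V$ \emph{triangular} if each $f(v_i)$ lies in the span of the $v_j$ with $j>i$, and \emph{unitriangular} if $f-\id$ is triangular. Maps of positive degree are triangular.

Give $v_i$ the weight $q+i$, and let $F^nL$ consist of the series of brackets of total weight at least $n$. This filtration defines the same topology as bracket length. Put
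$$
F^n\Der L=\{\theta\mid\theta(F^mL)\subset F^{m+n}L\text{ for all }m\}.
$$
Every bracket of generators is heavier than every generator. Therefore $F^1\Der L$ consists exactly of the derivations with triangular linear part, and it contains $d$. It follows that
$$
\fu=\fu_0\oplus\Der_{\ge1}L,\qquad\fu_0=\{\theta\in\Der_0L\mid D\theta=0,\ \theta\text{ has triangular linear part}\},
$$
is a connected cdgl for the induced filtration, with finite dimensional quotients $\fu/F^n$. Moreover $\ad\colon L\to\fu$ preserves filtrations.

In the same way, an endomorphism $\varphi$ of $L$ has unitriangular linear part exactly when $\varphi-\id$ raises weight. So the series $\exp$ and $\log$ identify the BCH group $\fu_0$ with the group of all such endomorphisms of the cdgl $L$.

\begin{definition}\label{admissible}
A sub cdgl $\fg\subset\fu$ is \emph{admissible} if $\fg=\fg_0\oplus\Der_{\ge1}L$, where $\fg_0$ is a closed Lie subalgebra of $\fu_0$ containing $D(\Der_1L)$. Its \emph{pointed extension} is the split exact sequence
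\begin{equation}\label{pointedext}
0\to L\longrightarrow L\ttimes\fg\longrightarrow\fg\to0,
\end{equation}
in which $L$ and $\fg$ are sub cdgl's and $[\theta,x]=\theta(x)$. If also $\ad L_0\subset\fg_0$, its \emph{free extension} is
\begin{equation}\label{freeext}
0\to L\longrightarrow L\ttimes\fg\ttimes sL\longrightarrow\fg\ttimes sL\to0.
\end{equation}
The middle term is obtained from $L\ttimes\fg$ by adding the suspension $sL$, with
$$
[sx,sy]=[sx,y]=0,\qquad[\theta,sx]=(-1)^{|\theta|}s\theta(x),\qquad D(sx)=-s\,dx+\ad_x-x,
$$
for $x,y\in L$ and $\theta\in\fg$. The last term is its quotient by $L$, where $D(sx)=-s\,dx+\ad_x$.
\end{definition}

These are the classical formulas of \cite[Chapter VII]{tan}. With the direct sums of the weight filtrations, all terms are cdgl's. In each degree their topology is that of bracket length, as in \cite{ffm}.

\begin{lemma}\label{replace}
The sequence $L\stackrel{\ad}{\to}\fg\to\fg\ttimes sL$ is equivalent to \eqref{freeext}. In particular it is a fibration sequence.
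\end{lemma}

\begin{proof}
The inclusion $i\colon\fg\to L\ttimes\fg\ttimes sL$ commutes with the maps to $\fg\ttimes sL$. It is a quasi-isomorphism, since its cokernel is the cone of $-\id_L$. It has the retraction $\varrho(x+\theta+sy)=\ad_x+\theta$, a cdgl morphism which restricts to $\ad$ on $L$. All terms being connected, $i$ and $\varrho$ are mutually inverse weak equivalences, and so are their realizations by (R2).
\end{proof}

\begin{lemma}\label{nilpotent}
Let $M$ be one of $\fg$, $L\ttimes\fg$ or $\fg\ttimes sL$. Then $H_0(M)$ is a finite dimensional nilpotent Lie algebra, $\real M$ is a nilpotent rational space, and every subspace of $M_0$ containing the boundaries is closed.
\end{lemma}

\begin{proof}
Each $H_k(L)\cong\pi_{k+1}(X)_\Q$ is finite dimensional, because $X$ is finite and nilpotent. For degree reasons $dV_j\subset\free(V_{<j})$. So the derivations vanishing on $V_{<j}$, for varying $j$, form a finite filtration of $\Der L$ by subcomplexes, with quotients $\Hom(V_j,(L,d))$. Hence $H_k(\fg)\subset H_k(\Der L)$ is finite dimensional, and then so is $H_k(M)$.

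A continuous linear map between inverse limits of finite dimensional spaces has closed image. Thus the boundaries are closed in $M_k$, and the filtration induced on $H_k(M)$ has zero intersection. It is therefore finite. Since $M_0$ raises this filtration, the first two assertions follow, the second by (R2). Finally, the boundaries in $M_0$ contain some $F^nM_0$, which gives the third.
\end{proof}

\section{Modeling the universal fibrations}\label{model}

\begin{theorem}\label{key}
Let $0\to L\to E\to\fb\to0$ be the pointed, respectively free, extension of an admissible $\fg$. Then $\theta\mapsto\real{e^\theta}$ induces an isomorphism from the BCH group $H_0(\fb)$ onto a subgroup $H$ of $\cE^*(Y)$, respectively $\cE(Y)$. The realization
$$
Y\longrightarrow\real E\longrightarrow\real\fb
$$
is equivalent to the universal fibration over $B\aut^*_H(Y)$, respectively $B\aut_H(Y)$.
\end{theorem}

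\begin{proof}
By (R1) the realization is a Kan fibration with fiber $Y$, and in the pointed case $\fg\subset E$ gives it a section. We check the hypothesis of Lemma \ref{criterion} and compute the holonomy.

Consider the sub cdgl of $\Omega(X)\cotimes E$ given, in the pointed and the free case respectively, by
$$
N^*=(A\cotimes L)\oplus\fg\qquad\text{and}\qquad N=(\Omega(X)\cotimes L)\oplus\fg\oplus sL.
$$
Their elements have constant image in $\Omega(X)\cotimes\fb$, and those of $N^*$ evaluate at $a$ to elements of $\fg$. Hence the natural map of (R3) sends $\real{N^*}$ to $P_X^*$ and $\real N$ to $P_X$. Together with restriction along $\omega$, this gives maps of fibrations over $\real\fb$,
$$
\real{N^*}\longrightarrow P_X^*\longleftarrow P_Y^*\qquad\text{and}\qquad\real N\longrightarrow P_X\longleftarrow P_Y.
$$
On fibers these are the weak equivalences of (R3) and \eqref{restrict}, so they are weak equivalences. The vertices $\omega$ and $\id_Y$ have the same image. By (R2), we must therefore show that $(N^*,d_\omega)$ and $(N,d_\omega)$ have no homology in degrees $\ge0$.

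Now $(N^*,d_\omega)$ is a subcomplex of $C$ which coincides with $C$ in positive degrees. By Proposition \ref{acyclic}, each of its cycles of degree $\ge0$ bounds in $C$, and so in $N^*$. In the free case $N^*$ is a subcomplex of $(N,d_\omega)$. The quotient is $L\oplus sL$ with differential $x\mapsto dx$, $sx\mapsto-s\,dx-x$, which is acyclic. Thus Lemma \ref{criterion} applies in both cases.

Finally, let $\theta\in\fb_0=\fg_0$. The gauge transform of $\omega$ by $t\otimes\theta$ in $\Omega(\Delta^1)\cotimes N^*$ is
$$
e^{t\theta}(\omega)-dt\otimes\theta.
$$
This is a path in $\real{N^*}$, hence also in $\real N$, from $\omega$ to $\real{e^\theta}\circ\omega$. It lies over the loop $-dt\otimes\theta$ of $\real\fb$, which represents $[\theta]$ by (R2). So the holonomy, which we know to be injective, is $[\theta]\mapsto[\real{e^\theta}]$.
\end{proof}

\section{Nilpotent groups of self equivalences and rationalization}\label{final}

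We use the following classical results, for $X$, $G$ and $\pi$ as in the introduction.

\begin{itemize}
\item[(N1)] The spaces $B\aut_G(X)$, $B\aut_G^*(X)$ and $B\aut^*_\pi(X)$ are nilpotent \cite[Theorems C and D]{dz}, and $\pi$ acts nilpotently on $H_*(X)$ \cite[Theorem 2.1]{hil}.

\item[(N2)] Given a subgroup of the BCH group of a finite dimensional nilpotent Lie algebra, the elements having a positive power in it form a Lie subalgebra. This is part of the Malcev correspondence \cite[Chapter 6]{seg}.

\item[(N3)] Composition with $\omega$ rationalizes each component of $\map(X,X)$ and of $\map^*(X,X)$, and it is finite-to-one on pointed homotopy classes \cite[Theorem II.3.11 and Corollary II.5.4]{hmr}.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} and of Corollary \ref{coro}]
Let $\Gamma$ be $G$ in the free case and $\pi$ in the pointed one. It acts nilpotently on $\widetilde H_*(X;\Q)\cong sV$, so we may choose the basis of \S\ref{triang}, degree by degree, to make this action unitriangular. Let $U$ be the group of all classes in $\cE(Y)$, respectively $\cE^*(Y)$, which are unitriangular on homology. Let $M$ be $\fu\ttimes sL$, respectively $\fu$.

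Every class in $U$ has a pointed representative. By Proposition \ref{endo} and Lemma \ref{omega}, it is then represented by $\real\varphi$ for some $\varphi$ with unitriangular linear part, that is, by $\real{e^\theta}$ with $\theta\in\fu_0$. So Theorem \ref{key}, applied to $\fg=\fu$, gives
$$
H_0(M)\cong U.
$$

A unipotent matrix $f$ with a unitriangular power $f^k$ is unitriangular, as $\log f=\frac1k\log f^k$. Hence $\Gamma_\Q$ is the set of elements of $U$ having a positive power in the image of $\Gamma$. By Lemma \ref{nilpotent} and (N2), it is a Lie subalgebra of $H_0(M)$. Likewise, a nilpotent matrix with unitriangular exponential is triangular, so $\Der^\Gamma_0L$ is the preimage of this subalgebra in $M_0=\fu_0$. It is thus a Lie subalgebra which contains the boundaries of $M$, namely $D(\Der_1L)$ and, in the free case, also $\ad L_0$. It is closed by Lemma \ref{nilpotent}.

Therefore $\fg=\Der^\Gamma L$ is admissible, and Theorem \ref{key} applies to it with $H=\Gamma_\Q$. Together with Lemma \ref{replace}, this proves Corollary \ref{coro} and identifies the realizations in both theorems with the universal fibrations of $Y=X_\Q$ for the group $\Gamma_\Q$. All their spaces are nilpotent and rational, by Lemma \ref{nilpotent}.

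\medskip

It remains to see that these fibrations rationalize those in \eqref{univ}. Rationalize \eqref{univ} fiberwise \cite[I.8]{bk}. The result has fiber $Y$ and holonomy in $\Gamma_\Q$, so it is classified by a map
$$
c\colon B\aut_G(X)\to B\aut_{G_\Q}(Y),\quad\text{respectively}\quad c\colon B\aut^*_\pi(X)\to B\aut^*_{\pi_\Q}(Y).
$$
This is covered by a map of universal fibrations which is $\omega$ on the fibers. Under \eqref{restrict}, the loop map of $c$ is composition with $\omega$. So $\pi_n(c)$ is a rationalization for $n\ge2$, by (N3).

The map $\pi_1(c)\colon\Gamma\to\Gamma_\Q$ goes from a nilpotent group to a rational nilpotent one, and every element of the target has a positive power in the image. It is therefore a rationalization provided that its kernel is torsion \cite[Chapter I]{hmr}. By (N3), the kernel $K$ of $\cE^*(X)\to\cE^*(Y)$ is finite, which settles the pointed case. For the free case use the exact sequence
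$$
\pi_1(X)\stackrel{\iota}{\longrightarrow}\cE^*(X)\longrightarrow\cE(X)\to1
$$
and its analogue for $Y$. Let $f\in\cE^*(X)$ become trivial in $\cE(Y)$. Then $f_\Q=\iota(\gamma)$ with $\gamma\in\pi_1(Y)$, and $\gamma^k=\omega_*(\beta)$ for some $k\ge1$ and $\beta\in\pi_1(X)$. Thus $f^k\iota(\beta)^{-1}\in K$, and $f$ has finite order in $\cE(X)$.

By (N1), $c$ is then a rationalization. The total spaces in \eqref{univ} are also nilpotent. For the first this is (N1). For $Z$ it holds because the base is nilpotent and $\pi_1(Z)=\pi_1(X)\rtimes\pi$ acts nilpotently on each $\pi_n(X)$, as both factors do. We thus have a map of fibrations of connected nilpotent spaces, with rational target, which rationalizes the fiber and the base. By the exactness of rationalization and the five lemma, it rationalizes the total space too.
\end{proof}

\begin{rem}
In \cite[\S7]{ffm}, the rationalization of $\Gamma$ is realized as a group of classes acting unipotently on homology, with $[f]\mapsto[f_\Q]$ as the rationalization map. Such a group is contained in our $\Gamma_\Q$. It is all of $\Gamma_\Q$, because it is divisible and roots in $U\cong H_0(M)$ are unique. So the groups and the Lie algebras of derivations in Theorems \ref{main1} and \ref{main2} are exactly those of \cite{ffm}.
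\end{rem}

\end{document}
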